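# A (3+ε)-Approximation for the Min-Max Path Cover Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the following routing problem: given $n$ sites in a metric space and a number $k$, cover the sites by $k$ paths so that the longest path is as short as possible. In its companion problem the path length is bounded and the number of paths is to be minimized. In 2006, Arkin, Hassin and Levin gave a 4-approximation for the first problem and a 3-approximation for the second. To our knowledge, neither ratio has been improved when the number of paths is unbounded.

We improve both. Our first result is a $(3+\varepsilon)$-approximation for min-max path cover, and our second is a $(5/2+\varepsilon)$-approximation for minimum path cover. The algorithms are deterministic and take $(1/\varepsilon)^{O(1/\varepsilon)}$ times polynomial time. The guarantees hold even against an optimum that may use trees in place of paths.

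We start from the coarsening technique that Afshani et al. introduced for multi-robot patrolling, in which nearby groups of sites are merged and their robots share one route. They find the groups by an enumeration that is exponential in $k$. We avoid this enumeration by showing that long chains of clusters pay for themselves, and that what remains after their removal can be handled by dynamic programming.

**Keywords:** Approximation, Vehicle Routing, Path Cover

## 1 Introduction

A fleet of identical robots must visit a set $P$ of $n$ sites in a metric space, and each robot may start and finish anywhere. In the *min-max path cover* problem the number $k$ of robots is given, and we minimize the length of the longest path. In the *minimum path cover* problem a bound $L$ on the path length is given, and we minimize the number of paths.

**Related Work.** Arkin, Hassin and Levin [2] gave a 4-approximation for min-max path cover and a 3-approximation for minimum path cover. Farbstein and Levin [5] improved the guarantees for several min-max covering problems with running times that are fixed-parameter tractable in $k$. Further bounds, including bounds for variants with depots, appear in [11, 12]. We know of no polynomial-time improvement of either ratio of [2] for general metrics and an arbitrary number of paths.

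Unless P = NP, the two problems admit no ratio below $3/2$ and $2$, respectively. The first bound follows from the hardness of partitioning a graph into three-vertex paths, and the second from the hardness of Hamiltonian path [7].

**Related Problems.** More is known when the sites may be covered by trees. The min-max version has a 4-approximation [2, 4]. Khani and Salavatipour [8] improved this to 3, and they gave a $5/2$-approximation for minimizing the number of trees. Qiao et al. [9] recently obtained the ratio 3 for vertex-disjoint trees. Turning the trees into paths by doubling loses a factor of two, so these results do not improve on [2] for paths. Covers by cycles are studied in [10, 12], and tours from a common depot go back to Frederickson, Hecht and Kim [6].

Our starting point is the work of Afshani et al. [1] on patrolling, where robots must revisit the sites forever. They partition the sites into groups and space an integer number of robots evenly along one tour of each group. Their *coarsening* argument merges groups that are joined by a short edge and pools their robots, at a cost of twice that edge. After coarsening, the partition is determined by a few long edges, which they enumerate in $(O(k/\varepsilon))^k$ ways. Zhao, Su and Xiao [13] use a similar enumeration for multi-depot routing.

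**Our results.** We give a $(3+\varepsilon)$-approximation for min-max path cover (Theorem 9) and a $(5/2+\varepsilon)$-approximation for minimum path cover (Theorem 10). Up to $\varepsilon$, we thus obtain for paths the ratios that [8] obtains for trees. We do not close the gaps to the lower bounds above.

In Section 3 we apply the coarsening argument of [1] to an optimal cover. This yields a cheap forest in a graph whose nodes are clusters of sites. In Section 4 we compete with every such forest in polynomial time. We repeatedly remove long paths from the cluster graph. A walk along such a path crosses each of its edges once, whereas the forest pays twice for each of its own edges, and this makes the removal almost free. The remaining graph has a shallow depth-first search forest, on which we optimize exactly after rounding the lengths.

Several ingredients are known. Splitting one walk among several vehicles is used in [2, 6], and clustering at half the optimal length is used in [8]. The dichotomy between a long path and a shallow search tree is a classical tool in parameterized algorithms [3]. Our contribution is to make the long paths pay for themselves, and to use them to absorb the other clusters.

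## 2 Notation, Problem Statement, and Challenges

### 2.1 Notation and Problem Statement

Let $(P,d)$ be a metric space in which distinct sites have positive integer distances. If the input is a weighted graph, we use its shortest-path metric. Walks, paths and trees of sites live in the complete graph on $P$, and $\|\cdot\|$ denotes total length. A single site counts as a path. A *tree cover* is a family of trees, possibly overlapping, that together contain all sites. Every cover by paths is a tree cover.

We use two standard facts.

**Observation 1.**

(a) Let $Z$ be a tree and let $Q$ be a path in $Z$. Then some walk of length $2\|Z\|-\|Q\|$ visits all sites of $Z$.

(b) If a walk has length at most $m\lambda$, where $m\ge1$ is an integer and $\lambda>0$, then its sites can be partitioned into at most $m$ paths of length at most $\lambda$.

*Proof.* For (a), double the edges outside $Q$ and take an Euler trail. For (b), record the position along the walk at which each site is first visited. Divide $[0,m\lambda]$ into $m$ intervals of length $\lambda$, and list the sites of each interval in order. The triangle inequality bounds the length of each list. ∎

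A *grouped solution* is a partition of $P$ into groups, together with a walk $W_G$ through the sites of each group $G$ and an integer $k_G\ge1$. It is the analogue for paths of a cyclic solution in [1]: the $k_G$ robots of $G$ divide $W_G$ evenly.

Our constructions have three parameters: a threshold $\theta>0$, a target path length $\rho\ge\theta$, and an integer $h\ge3$.

A *cluster* is the vertex set of a component of the graph that joins sites at distance at most $\theta$. Let $w(C)$ be the length of a minimum spanning tree of a cluster $C$. This tree uses only edges of length at most $\theta$.

The *cluster graph* $\Gamma$ has the clusters as nodes. Two clusters are joined by a *link* if their distance is at most $2\theta$. We identify the link with a shortest edge between them. Thus every link $e$ satisfies
$$\theta<\|e\|\le 2\theta. \tag{1}$$

For a tree $T$ in $\Gamma$, let $|T|$ be its number of clusters. Its *load* and its *price* are
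$$\ell(T)=2\sum_{C\in T}w(C)+2\sum_{e\in T}\|e\|,$$
$$\operatorname{price}(T)=\max\left\{1,\ \left\lceil\frac{\ell(T)}{\rho}\right\rceil,\ \frac{\ell(T)+2\theta}{\rho}+\frac{|T|}{h}\right\}.$$
The first two terms count the robots needed to traverse the doubled tree. The third leaves room for connecting $T$ to a chain of clusters. The price of a spanning forest of $\Gamma$ is the sum of the prices of its trees, including those that consist of one cluster.

### 2.2 Challenges

Suppose that $k$ paths of length at most $L$ cover $P$. It is natural to merge all sites that are connected by edges of length at most $L$, but this can cost a factor of 4. Take $k\ge 3$ segments of length $L$, each densely filled with sites. Join one end of the first segment to one end of each other segment by an edge of length $L$, and use the resulting tree metric. A walk through all sites has length at least $(4k-6)L$.

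We cannot simply use a smaller threshold either. Two sites at distance $L$ would then need two robots instead of one. So we must decide which long edges to use, and a wrong decision can waste a robot through rounding.

For trees, rounding is less harmful. A tree of length $W\ge\beta$ with edges of length at most $\beta$ splits into at most $\lfloor W/\beta\rfloor$ trees of length at most $2\beta$ [8]. When a walk is split into paths, the corresponding number is rounded *up*, and the min-max problem allows no additional robot at all.

## 3 Turning an Optimal Cover into a Forest of Clusters

This section establishes the following theorem.

**Theorem 2.** Suppose that $P$ has a cover by $k$ trees, each of length at most $L$, where $L>0$.

(a) For $\theta=L/2$ and $\rho=3hL/(h-2)$, the graph $\Gamma$ has a spanning forest of price at most $k$.

(b) For $\theta=L/4$ and $\rho=L$, the graph $\Gamma$ has a spanning forest of price at most $(5/2+4/h)k$.

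We merge trees of the cover whenever they meet the same cluster, and we charge $2\theta$ to each tree for this. The next lemma is the coarsening argument of Afshani et al. [1], adapted to tree covers.

**Lemma 3.** Let $\mathcal R$ be a tree cover whose edges have length at most $2\theta$. Then $\mathcal R$ can be partitioned into *bundles* such that $\Gamma$ has a spanning forest with one tree $T_{\mathcal B}$ for each bundle $\mathcal B$, and

(i) $\ell(T_{\mathcal B})+2\theta\le\sum_{R\in\mathcal B}(2\|R\|+2\theta)$;

(ii) the trees in $\mathcal B$ have at least $|T_{\mathcal B}|-1$ edges longer than $\theta$.

*Proof.* Call two trees of $\mathcal R$ adjacent if they meet a common cluster. The bundles are the components of this relation. Since $\mathcal R$ covers $P$, each cluster is met by exactly one bundle, and that bundle covers all of its sites.

Fix a bundle $\mathcal B$ with $m$ trees. Let $H$ be the graph on its sites that consists of the edges of these trees and of all edges of length at most $\theta$. Then $H$ is connected. The union of the $m$ trees has at most $m$ components, so we can connect it by adding at most $m-1$ edges of length at most $\theta$. A minimum spanning tree $Z$ of $H$ therefore satisfies
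$$\|Z\|\le\sum_{R\in\mathcal B}\|R\|+(m-1)\theta .$$

Construct $Z$ by Kruskal's algorithm. It first builds a minimum spanning tree of each cluster. It then adds edges longer than $\theta$ that form a spanning tree on the clusters. These edges belong to trees of $\mathcal B$, so their length is at most $2\theta$. Replace each of them by the link between the same two clusters, which is no longer. The result is a tree $T_{\mathcal B}$ in $\Gamma$ that satisfies (ii) and has $\ell(T_{\mathcal B})\le2\|Z\|$. This gives (i). ∎

*Proof of Theorem 2.* Scale the distances so that $L=1$.

(a) All edges of the cover have length at most $1=2\theta$, so Lemma 3 applies. Each tree has at most one edge longer than $\theta=1/2$. For a bundle with $m$ trees we get
$$\ell(T_{\mathcal B})+2\theta\le3m \qquad\text{and}\qquad |T_{\mathcal B}|\le m+1\le2m.$$
Hence
$$\frac{\ell(T_{\mathcal B})+2\theta}{\rho}+\frac{|T_{\mathcal B}|}{h}\le m\Bigl(1-\frac2h\Bigr)+\frac{2m}{h}=m.$$
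Since $m$ is a positive integer, the other two terms of the price are also at most $m$. Summing over the bundles proves (a).

(b) Delete all edges longer than $1/2=2\theta$ from the cover. Each tree loses at most one edge. We give each resulting tree $R$ an *allowance* $\alpha(R)$, as follows.

- A tree that lost no edge gets allowance $5/2$.
- A tree that lost an edge falls into two trees of total length less than $1/2$. The shorter one, whose length is less than $1/4$, gets allowance $1$. The other gets allowance $3/2$.

The allowances sum to $5k/2$. Each is a multiple of $1/2$ and satisfies $\alpha(R)\ge\max\{1,\,2\|R\|+2\theta\}$.

Apply Lemma 3 to the resulting trees, and let $A$ be the total allowance of a bundle $\mathcal B$. Then $A\ge1$ and $\ell(T_{\mathcal B})+1/2\le A$. As $A$ is a multiple of $1/2$, we have $\lceil\ell(T_{\mathcal B})\rceil\le\lceil A-1/2\rceil\le A$. Thus
$$\operatorname{price}(T_{\mathcal B})\le A+|T_{\mathcal B}|/h.$$
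Finally, each original tree has at most three edges longer than $1/4$, so it meets at most four clusters. There are therefore at most $4k$ clusters, and summing over the bundles proves (b). ∎

## 4 Grouped Solutions

We now compute a grouped solution whose number of robots is at most the price of every spanning forest of $\Gamma$. We describe the three steps of the algorithm, with a lemma for each, and then count the robots.

### 4.1 Removing long chains

A *spine* is a path in $\Gamma$ with exactly $h$ clusters. Given a family of disjoint spines, we call their clusters *spine clusters* and all other clusters *free*.

**Lemma 4.** In polynomial time we can find a family of disjoint spines and a rooted spanning forest $D$ on the free clusters such that

(i) every root-to-leaf path of $D$ has fewer than $h$ clusters;

(ii) every link between free clusters joins an ancestor and a descendant in $D$.

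*Proof.* Start with no spines. Compute a depth-first search forest of the subgraph of $\Gamma$ induced by the free clusters. If some path starting at a root has $h$ clusters, make it a spine and repeat. After at most $n/h$ repetitions the forest satisfies (i). Every depth-first search forest of an undirected graph satisfies (ii). ∎

### 4.2 Connecting the free clusters

We first discretize the loads. Let $M=\lceil3h\rho/\theta\rceil$ and $\delta=\rho/M$, so that
$$3\delta\le\theta/h. \tag{2}$$
Give each cluster $C$ and each link $e$ a *weight*:
$$a(C)=\delta\cdot\max\{1,\lceil2w(C)/\delta\rceil\},\qquad a(e)=\delta\,(\lfloor2\|e\|/\delta\rfloor-2).$$
All weights are multiples of $\delta$, and
$$2w(C)\le a(C)\le2w(C)+\delta,\qquad 2\|e\|-3\delta<a(e)\le2\|e\|-2\delta. \tag{3}$$
By (1), (2) and (3), every link has weight greater than $\theta$.

Let $\Gamma^\circ$ consist of the free clusters, the links between them, and one additional node $r$ of weight zero that stands for all spine clusters. If a free cluster has links to spine clusters, we keep a shortest such link as its link to $r$.

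Consider a set $X$ of links of $\Gamma^\circ$, and the graph with all nodes of $\Gamma^\circ$ and link set $X$. For a component $K$ of this graph, let $a(K)$ be the total weight of its nodes and links. Let $K_r$ be the component containing $r$, and define
$$\operatorname{val}(X)=a(K_r)+\sum_{K\ne K_r}\rho\left\lceil\frac{a(K)}{\rho}\right\rceil .$$
So we round up the weight of every component except $K_r$. The rounding for $K_r$ will be paid by the spines.

**Lemma 5.** A forest $X$ that minimizes $\operatorname{val}(X)$ over all link sets of $\Gamma^\circ$ can be found in $(hM)^{O(h)}$ times polynomial time.

*Proof.* Write $\operatorname{gap}(x)=\rho\lceil x/\rho\rceil-x$, which depends only on $x$ modulo $\rho$. Then $\operatorname{val}(X)$ is the weight of all free clusters, plus the weight of $X$, plus $\sum_{K\ne K_r}\operatorname{gap}(a(K))$.

Assign each link between free clusters to its lower endpoint in $D$, and each link to $r$ to its other endpoint. A *fragment* is a pair $(Y,B)$ of disjoint node sets with $r\in B$ and $|B|\le h$, such that every link assigned to a node of $Y$ has both ends in $Y\cup B$. We call $B$ the *boundary*.

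A *partial solution* of the fragment is a set $X'$ of links assigned to nodes of $Y$. Consider the components of $(Y\cup B,X')$, and count the weight of boundary nodes as zero.

- The *signature* of $X'$ records how the components partition $B$. It also records the weight modulo $\rho$ of each component that meets $B$.
- The *cost* of $X'$ is the weight of $Y$ and $X'$, plus the gaps of the weights of all components that miss $B$.

There are at most $(hM)^h$ signatures. The *table* of a fragment stores a cheapest partial solution for each attainable signature. We build tables by two operations.

*Union.* Let $(Y_1,B)$ and $(Y_2,B)$ be fragments with $Y_1\cap Y_2=\emptyset$. A partial solution of $(Y_1\cup Y_2,B)$ is the union of one partial solution of each. The two share only boundary nodes, so their costs add. The new signature is obtained by merging overlapping classes of the two partitions and adding their residues.

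*Moving a node out of the boundary.* Let $(Y,B)$ be a fragment, and let $v\in B\setminus\{r\}$ be a node whose assigned links all end in $B\setminus\{v\}$. To pass to $(Y\cup\{v\},B\setminus\{v\})$, choose any subset of these at most $h-1$ links. Merge the classes that they join. Add $a(v)$ and the weights of the chosen links to the cost and to the residue of the class of $v$. If that class is now $\{v\}$, its component misses the new boundary, and we add its gap to the cost. Then delete $v$ from the partition.

In both operations, the new signature and the added cost depend only on the old signatures and the chosen links. Trying all combinations of table entries and link choices therefore gives the new table.

We process $D$ from the leaves up. For a node $v$, let $B_v$ consist of $r$, $v$ and the ancestors of $v$. By Lemma 4, $|B_v|\le h$, and the subtree of each child of $v$ is a fragment with boundary $B_v$. Starting from $(\emptyset,B_v)$, take the union with these fragments one at a time, and then move $v$ out of the boundary. Finally, take the union of the fragments of the roots of $D$, which have boundary $\{r\}$. In the resulting table the cost of a link set is its value, so a cheapest entry is optimal. We have used $O(n)$ operations.

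Deleting a link from a cycle does not increase the value, so we can turn the optimal set into a forest. ∎

### 4.3 Forming the groups

Let $X$ be the forest from Lemma 5. We form two kinds of groups.

- Each component $K\ne K_r$ gives a *free group* $G$. We set $a(G)=a(K)$ and $k_G=\lceil a(G)/\rho\rceil$.
- Each component of $K_r-r$ is attached to $r$ by exactly one link, which in $\Gamma$ ends at a spine cluster. A spine together with all components attached to its clusters gives a *spine group* $G$. Let $a(G)$ be the weight of all its clusters and of its links from $X$. We set
$$k_G=\left\lceil\frac{a(G)+(2h-1)\theta}{\rho}\right\rceil .$$

The groups partition $P$, and every $k_G$ is positive.

**Lemma 6.** For each group $G$ we can construct a walk $W_G$ through its sites with
$$\|W_G\|\le\rho k_G+\max\{0,\ \rho k_G/h-\theta\}.$$

*Proof.* The minimum spanning trees of the clusters of $G$, its links from $X$, and its spine links (if any) form a tree $Z$ on the sites of $G$. Let $s$ be the number of links from $X$ in $G$, and let $Z'$ be $Z$ without the spine links. By (3),
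$$2\|Z'\|\le a(G)+3\delta s.$$
Each link weighs more than $\theta$, so $\theta s\le a(G)\le\rho k_G$. Together with (2), this gives $3\delta s\le\rho k_G/h$. We now apply Observation 1(a) in three cases.

- If $G$ is free and $s=0$, doubling $Z$ gives a walk of length at most $a(G)\le\rho k_G$.
- If $G$ is free and $s\ge1$, let $Q$ be one of its links. By (1), the walk has length at most $a(G)+3\delta s-\theta\le\rho k_G+\rho k_G/h-\theta$.
- If $G$ is a spine group, let $Q$ be a path in $Z$ from the first cluster of the spine to the last. It contains all $h-1$ spine links, so the walk crosses each of them only once. By (1) and the definition of $k_G$, its length is at most
$$a(G)+3\delta s+2\theta(h-1)\le\rho k_G+\rho k_G/h-\theta .$$

This proves the bound in every case. ∎

### 4.4 Counting the robots

The spines were chosen greedily, so they may cut through the trees of a good forest. The next lemma shows that this does no harm. A spine cluster costs about $2\theta$ beyond its own load, and it makes one doubled link of the forest unnecessary. The only exception is one spine cluster per tree, which is covered by the term $2\theta$ in the price.

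**Lemma 7.** For every spanning forest $\mathcal F$ of $\Gamma$ we have $\sum_G k_G\le\operatorname{price}(\mathcal F)$.

*Proof.* A spine group satisfies $\rho k_G\le a(G)+(2h-1)\theta+\rho$. Distribute the amount $(2h-1)\theta+\rho$ evenly over the $h$ clusters of its spine. Including its own weight, a spine cluster $C$ then accounts for
$$a(C)+2\theta-\frac{\theta}{h}+\frac{\rho}{h}\ \le\ 2w(C)+2\theta+\frac{\rho}{h},$$
where we used (2) and (3). The remaining weight of all spine groups is $a(K_r)$. Since $X$ minimizes the value, every link set $X^*$ of $\Gamma^\circ$ satisfies
$$\rho\sum_G k_G\le\operatorname{val}(X^*)+\sum_{C\text{ spine cluster}}\Bigl(2w(C)+2\theta+\frac{\rho}{h}\Bigr). \tag{4}$$

We construct $X^*$ from $\mathcal F$, one tree at a time. We show that each tree $T$ contributes at most $\rho\cdot\operatorname{price}(T)$ to the right side of (4).

*Case 1: $T$ has no spine cluster.* Put all links of $T$ into $X^*$. Then $T$ is a component that does not contain $r$, and it contributes $\rho\lceil a(T)/\rho\rceil$.

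If $|T|=1$, then $\lceil a(T)/\rho\rceil=\max\{1,\lceil\ell(T)/\rho\rceil\}$, because $\rho$ is a multiple of $\delta$. If $|T|\ge2$, then (3) gives
$$a(T)\le\ell(T)+\delta|T|-2\delta(|T|-1)\le\ell(T).$$
Either way, the contribution is at most $\rho\cdot\operatorname{price}(T)$.

*Case 2: $T$ has a spine cluster.* Root $T$ at a spine cluster, and let $e_C$ be the link from a non-root cluster $C$ to its parent. For each free cluster $C$ of $T$, put $e_C$ into $X^*$. If the parent is a spine cluster, use the link from $C$ to $r$ instead, which is no longer. Following parents shows that all free clusters of $T$ lie in the component of $r$, so their weights are not rounded. The contributions are as follows.

- A free cluster $C$ and its link contribute at most $2w(C)+2\|e_C\|$, by (3).
- A non-root spine cluster $C$ contributes $2w(C)+2\theta+\rho/h$. By (1), this is at most $2w(C)+2\|e_C\|+\rho/h$.
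- The root $C$ contributes $2w(C)+2\theta+\rho/h$.

The total is at most $\ell(T)+2\theta+\rho|T|/h\le\rho\cdot\operatorname{price}(T)$. ∎

Lemmas 4–7 together give the following theorem.

**Theorem 8.** Given $\rho\ge\theta>0$ and an integer $h\ge3$, we can compute in $(h\rho/\theta)^{O(h)}$ times polynomial time a grouped solution such that

(i) $\sum_G k_G$ is at most the price of every spanning forest of $\Gamma$;

(ii) $\|W_G\|\le\rho k_G+\max\{0,\ \rho k_G/h-\theta\}$ for every group $G$.

We combine this with Theorem 2 to obtain our main results. Both are stated against tree covers, so they apply in particular to optimal path covers.

**Theorem 9.** Let $0<\varepsilon\le1$, and let $L^*$ be the least value such that $P$ has a cover by at most $k$ trees of length at most $L^*$. In $(1/\varepsilon)^{O(1/\varepsilon)}$ times polynomial time we can partition $P$ into at most $k$ paths of length at most $(3+\varepsilon)L^*$. In particular, min-max path cover has a $(3+\varepsilon)$-approximation.

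*Proof.* The case $k\ge n$ is trivial. Otherwise $L^*$ is an integer between $1$ and $n\cdot\max d$. Let $h=2+\lceil9/\varepsilon\rceil$.

For an integer $L\ge1$, apply Theorem 8 with $\theta=L/2$ and $\rho=3hL/(h-2)$. Note that $\rho/\theta\le8$. Say that $L$ *succeeds* if $\sum_G k_G\le k$. By Theorem 2(a), every $L\ge L^*$ succeeds.

If $L$ succeeds, split each $W_G$ into at most $k_G$ paths using Observation 1(b). By Theorem 8(ii), each path has length at most
$$\Bigl(1+\frac1h\Bigr)\rho=\Bigl(3+\frac{9}{h-2}\Bigr)L\le(3+\varepsilon)L .$$

Regard $L=0$ as failing. Binary search finds an integer $L$ that succeeds while $L-1$ fails. Then $L-1<L^*$, and hence $L\le L^*$. ∎

**Theorem 10.** Let $0<\varepsilon\le1$, and let $k^*$ be the least number of trees of length at most $L$ that cover $P$. In $(1/\varepsilon)^{O(1/\varepsilon)}$ times polynomial time we can partition $P$ into at most $(5/2+\varepsilon)k^*$ paths of length at most $L$. In particular, minimum path cover has a $(5/2+\varepsilon)$-approximation.

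*Proof.* The case $L=0$ is trivial. Otherwise, apply Theorem 8 with $\theta=L/4$, $\rho=L$ and $h=\lceil16/\varepsilon\rceil$. By Theorem 2(b),
$$\sum_G k_G\le(5/2+4/h)k^*.$$

Split each $W_G$ into paths of length at most $L$. If $k_G/h\le1/4$, then $k_G$ paths suffice by Theorem 8(ii). Otherwise the number of paths is at most
$$k_G+\Bigl\lceil\frac{k_G}{h}-\frac14\Bigr\rceil\le k_G+\frac{k_G}{h}+\frac34\le\Bigl(1+\frac4h\Bigr)k_G .$$
Since $h\ge16$, the total number of paths is at most
$$\Bigl(1+\frac4h\Bigr)\Bigl(\frac52+\frac4h\Bigr)k^*\le\Bigl(\frac52+\frac{16}{h}\Bigr)k^*\le\Bigl(\frac52+\varepsilon\Bigr)k^*.$$
This is the claimed bound. ∎

## 5 Conclusion and Future Work

We have lowered the approximation ratio of min-max path cover from $4$ to $3+\varepsilon$, and that of minimum path cover from $3$ to $5/2+\varepsilon$. The exact thresholds remain open. They lie in $[3/2,3]$ and $[2,5/2]$, respectively.

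Our analysis pays for two things: doubling the optimal trees, and connecting each of them once to another tree or to a spine. It never uses that the optimal solution consists of paths, and exploiting this may lead to better ratios. It would also be interesting to know whether spines can replace the enumeration of long edges in routing problems with depots.
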